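\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\F{\mathcal{F}}
\def\ep{\varepsilon}
\def\ii{\mathrm{i}}
\def\cov{\mathrm{Cov}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A short proof of root-$n$ consistency for a marginal density estimator in location-scale time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Truquet showed that the marginal density of a time series with parametric conditional mean and variance can be estimated at the rate $\sqrt n$, uniformly on compact intervals, without knowing the noise density. We give a short proof of his two asymptotic expansions and of his functional central limit theorem. The degenerate part of the estimator is factorized by Fourier inversion and bounded by the Cauchy--Schwarz inequality. The effect of the estimated parameter is handled by one martingale in the natural filtration and by the ergodic theorem. The argument uses no blocking, no $\ell$-dependent version of the estimator and no derivative of the kernel with respect to the parameter. It also requires less smoothness and fewer moments.
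\end{abstract}

\section{Introduction}
A density which is a smooth functional of other distributions can often be estimated at the parametric rate. This was observed by \citet{Frees} for functions of independent variables; see also \citet{GM}. For time series, convolution estimators were studied by \citet{SC} for moving averages, by \citet{SW} for invertible linear processes and by \citet{KZW} for homoscedastic nonlinear autoregressions. Following a suggestion of \citet{Zhao}, \citet{T16,T19} treated the location-scale model
$$X_t=m_t(\theta_0)+\sigma_t(\theta_0)\ep_t,\qquad t\in\Z,$$
with an unknown noise density. This model includes ARMA, GARCH and ARMA-GARCH processes. Our references to his statements and proofs are to \citet{T16}.

Truquet's proof is the only one we know in this generality. It replaces the estimator by a $U$-statistic of $\ell$-dependent variables, with $\ell$ a power of $n$, and removes a band around the diagonal. The two remaining triangles are treated with forward and backward martingales. For the estimated parameter, the statistic is differentiated and split into $2\ell$ martingales with unbounded increments, which are then truncated. These constructions serve to separate the two indices of a double sum.

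We show that the indices need not be separated. There are two observations.
\begin{enumerate}
\item At each Fourier frequency, the degenerate part of the double sum is a \emph{product} of two centered single sums. The Cauchy--Schwarz inequality bounds this product whatever the dependence between the factors, and it does so over Truquet's whole range of bandwidths.
\item A bound on the inner sum which is uniform in its argument can be inserted in the outer sum. If we take differences in $\theta$ rather than derivatives, the centered inner sum is an ordinary martingale with bounded increments. Up to the bias, its compensator does not involve the kernel, and a law of large numbers applies to it.
\end{enumerate}

The individual devices are known. Fourier factorization of dependent $V$-statistics is used by \citet{Zhou}, and \citet{SW} bound the quadratic term of a convolution estimator by a product of $\L^2$ norms. Splitting a kernel estimator into a martingale and a smooth part is the method of \citet{WM}. \citet{Kato} also avoids Taylor expansion in studying residual kernel estimators. Lemma~\ref{mom} is an instance of the projection method of \citet{Hannan} and \citet{Wu}, and the weak convergence argument in Lemma~\ref{lln} is that of \citet{Aar}. From Truquet's proof we keep the use of Freedman's inequality on a net, the brackets for the smoothed linear term, tightness through the derivative in $v$, and the H\"older bound for the initial values. Our contribution is to combine these devices so that the rest of his construction can be dropped.

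Section 2 gives the setting and the statements. Section 3 illustrates the moment assumption and is not used afterwards. The proofs are in Section 4.

\section{Estimation of the marginal density}
\subsection{Model and estimators}
Let $(\ep_t)_{t\in\Z}$ be i.i.d.\ and square integrable, with law $P$ and density $f$, and let $\F_t=\sigma(\ep_k:k\le t)$. The process $X_t=m_t(\theta_0)+\sigma_t(\theta_0)\ep_t$ is a fixed measurable function of $(\ep_t,\ep_{t-1},\ldots)$. Here $m_t(\theta)$ and $\sigma_t(\theta)$ are fixed measurable functions of $\theta\in\Theta\subset\R^d$ and of $(X_{t-1},X_{t-2},\ldots)$. They have approximations $\overline m_t(\theta)$, $\overline\sigma_t(\theta)$ computed from $X_1,\ldots,X_{t-1}$. In the homoscedastic case one takes $\sigma_t=\overline\sigma_t=1$. Put
$$L_{z,t}(\theta)=\frac{z-m_t(\theta)}{\sigma_t(\theta)},\qquad \ep_t(\theta)=L_{X_t,t}(\theta).$$
We omit the argument $\theta$ when it equals $\theta_0$. The density of $X_t$ is $f_X(v)=\E[\sigma_0^{-1}f(L_{v,0})]$, and we estimate it on a compact interval $I$.

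Let $K$ be a Lipschitz probability density which vanishes outside $[-1,1]$ and satisfies $\int uK(u)\,du=0$. For a bandwidth $b=b_n$, let $K_b=b^{-1}K(\cdot/b)$ and
$$T_n(v,\theta)=\frac1{n^2}\sum_{i,j=1}^n\frac1{\sigma_i(\theta)}K_b\big(L_{v,i}(\theta)-\ep_j(\theta)\big).$$
The unfeasible estimator is $\check f_X(v)=T_n(v,\theta_0)$. Given an estimator $\hat\theta\in\Theta$, the feasible estimator $\hat f_X(v)$ is obtained from $T_n(v,\hat\theta)$ by writing $\overline m_t,\overline\sigma_t$ for $m_t,\sigma_t$ everywhere.

\subsection{Assumptions and asymptotic results}
Fix a small $\epsilon>0$ and let $U=\{\theta\in\Theta:\|\theta-\theta_0\|\le\epsilon\}$. Whenever we differentiate in $\theta$, the set $U$ is understood to be convex, as it is when $\theta_0$ is an interior point. A dot denotes the gradient in $\theta$. For $\ell\ge1$, let $m_{i\ell},\sigma_{i\ell}$ be obtained from $m_i,\sigma_i$ by replacing $(\ep_k)_{k\le i-\ell}$ with a copy independent of the whole noise sequence. The numbering of the assumptions is Truquet's.

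\begin{description}
\item[A1] $\Theta$ is compact.
\item[A2] For some $\gamma>0$, a.s.\ $\sigma_i(\theta)\ge\gamma$ and $\overline\sigma_i(\theta)\ge\gamma$ for all $\theta$. For some $s,a\in(0,1)$ and $\kappa>0$,
\begin{align*}
&\E\sup_{\theta\in U}\big(|m_i(\theta)|^s+\sigma_i(\theta)^s\big)<\infty,\\
&\E\sup_{\theta\in U}\big(|m_i(\theta)-m_{i\ell}(\theta)|^s+|\sigma_i^2(\theta)-\sigma_{i\ell}^2(\theta)|^s\big)\le\kappa a^\ell,\\
&\E\sup_{\theta\in U}\big(|m_i(\theta)-\overline m_i(\theta)|^s+|\sigma_i^2(\theta)-\overline\sigma_i^2(\theta)|^s\big)\le\kappa a^i.
\end{align*}
\item[A3$'$] The functions $m_t(\cdot),\sigma_t(\cdot)$ are a.s.\ continuously differentiable on $U$, and $\E V_0^2<\infty$, where
$$V_t=1+\sup_{\theta,\theta'\in U}\frac{\|\dot m_t(\theta)\|+\|\dot\sigma_t(\theta)\|}{\sigma_t(\theta')}+\sup_{v\in I,\,\theta\in U}|L_{v,t}(\theta)|.$$
\item[A4] $\sqrt n(\hat\theta-\theta_0)=O_\P(1)$.
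\item[A5] $f$, $f'$ and $f''$ are bounded.
\item[A6] For $v\in I$, the variable $L_{v,0}$ has a density. Its product with $\E[\sigma_0^{-1}\mid L_{v,0}=x]$, denoted by $g_v(x)$, is measurable in $(v,x)$. For some $s_0>0$, each $g_v$ belongs to $\L^2(\mu)$, where $d\mu(x)=\sup_{|z|\le s_0}f(x+z)\,dx$.
\item[A7] $G=\sup_{v\in I}g_v$ belongs to $\L^{2+o}(\mu)$ for some $o>0$, and the bracketing numbers $N_{[\,]}(r,\{g_v:v\in I\},\L^2(\mu))$ grow at most polynomially in $1/r$ as $r\to0$.
\item[A8$'$] $\sqrt n(\hat\theta-\theta_0)=n^{-1/2}\sum_{i=1}^nZ_iF(\ep_i)+o_\P(1)$. Here the matrix $Z_i$ is a fixed square integrable function of $(\ep_{i-1},\ep_{i-2},\ldots)$, and the vector $F(\ep_i)$ is centered and square integrable.
\end{description}

\paragraph{Notes}
\begin{enumerate}
\item Assumption A8$'$ is Truquet's A8 without its coupling condition on $Z_i$. The unprimed assumptions are his.
\item The centering of $K$ and the convexity of $U$ are tacit in \citet{T16}, where they are used for the bias and for the mean value theorem. Without centering, the bias is in general of order $b$, which is much larger than $n^{-1/2}$.
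\end{enumerate}

\paragraph{Discussion of the assumption A3$'$.}
Truquet's A3 asks for two derivatives and displays six moment conditions. Since
$$\frac{\|\dot\sigma_t(\theta)\|}{\sigma_t(\theta')}\le\frac{\|\nabla\sigma_t^2(\theta)\|}{2\min\{\sigma_t^2(\theta),\sigma_t^2(\theta')\}},$$
the first two of them give a third moment to the middle term of $V_t$. We do not use the other four. Square integrability of the last term of $V_t$ is also part of his hypothesis as he uses it: it is the first assertion of his Lemma~7(2), and he lists it when spelling out A3 for homoscedastic models. It is, however, missing from the six displayed conditions. We read A3 as including it, and then A3 implies A3$'$. Some condition of this kind has to be included: Section~\ref{cex} shows that otherwise the derivative appearing in Theorem~\ref{feas} need not exist.

\begin{theo}\label{unfeas}
Suppose that A2, A5 and A6 hold, that $nb^4\to0$, and that $nb^{2+\delta}\to\infty$ for some $\delta\in(0,1)$. Then, for each $v\in I$,
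$$\sqrt n\big[\check f_X(v)-f_X(v)\big]=\frac1{\sqrt n}\sum_{i=1}^n\Big[g_v(\ep_i)+\frac{f(L_{v,i})}{\sigma_i}-2f_X(v)\Big]+o_\P(1)=O_\P(1).$$
If A7 also holds, both equalities are uniform in $v\in I$.
\end{theo}

Given $\F_{j-1}$, the residual $\ep_j(\theta)$ has the density
$$p_{j,\theta}(x)=\frac{\sigma_j(\theta)}{\sigma_j}\,f\Big(\frac{m_j(\theta)-m_j+\sigma_j(\theta)x}{\sigma_j}\Big).$$
Its marginal density is therefore $f_\theta(x)=\E\,p_{j,\theta}(x)$. Let $h_\theta(v)=\E\big[\sigma_0(\theta)^{-1}f_\theta(L_{v,0}(\theta))\big]$.

\begin{theo}\label{feas}
Suppose that A1, A2, A3$'$, A4 and A5 hold, that $nb^4\to0$, and that $nb^3/\log n\to\infty$. Then $\dot h_{\theta_0}$ exists and is continuous on $I$, and
$$\sqrt n\,\sup_{v\in I}\big|\hat f_X(v)-\check f_X(v)-\dot h_{\theta_0}(v)^T(\hat\theta-\theta_0)\big|=o_\P(1).$$
\end{theo}

\begin{cor}\label{clt}
Add A6 and A8$'$ to the hypotheses of Theorem~\ref{feas}, and put
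$$M_{i,v}=g_v(\ep_i)+\sigma_i^{-1}f(L_{v,i})+\dot h_{\theta_0}(v)^TZ_iF(\ep_i).$$
The finite dimensional distributions of $\sqrt n(\hat f_X-f_X)$ converge to those of a centered Gaussian process $(W_v)_{v\in I}$ with
$$\cov(W_v,W_{v'})=\cov(M_{0,v},M_{0,v'})+\sum_{i\ge1}\big[\cov(M_{0,v},M_{i,v'})+\cov(M_{0,v'},M_{i,v})\big].$$
Under A7, the convergence holds in $\ell^\infty(I)$.
\end{cor}

\paragraph{Note.}
These statements contain Theorems 1 and 2 and Corollary 1 of \citet{T16}. Besides the weaker A3$'$ and A8$'$, the kernel is Lipschitz rather than $C^1$. Theorem~\ref{feas} does not use A6, and $nb^3/\log n\to\infty$ replaces $nb^{3+\delta}\to\infty$.

\section{Examples}
\subsection{ARMA and ARMA-GARCH processes}
We only discuss A3$'$; for the other assumptions see \citet[Section 3]{T16}. In a causal and invertible ARMA model, $m_t(\theta)$ is affine in the past observations. The coefficients and their gradients decay geometrically, uniformly near $\theta_0$. Hence $V_t\le C(1+\sum_{k\ge1}r^k|X_{t-k}|)$ for some $r<1$, and A3$'$ needs two moments of the noise, where A3 was checked with three. With GARCH errors the same expansions give $V_t\le C(1+\sum_{k\ge1}r^kX_{t-k}^2)$, so four moments of $X_t$ replace six.

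\subsection{A model in which $\dot h_{\theta_0}$ does not exist}\label{cex}
Put $x_1=0$, $\tau_1=1$, and $x_k=2^{8k}$, $\tau_k=2^{-6k}$ for $k\ge2$. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The density
$$f(x)=c\sum_{k\ge1}\tau_k^2\,\chi\big((|x|-x_k)/\tau_k\big)$$
satisfies A5, and has a finite variance because $\sum x_k^2\tau_k^3<\infty$. Define $1$-periodic functions $N$ and $r$, vanishing at $0$, by $N=x_k$ and $r=\frac12\tau_k\,\mathrm{dist}(\cdot,\partial J_k)$ on $J_k=[2^{-k},2^{1-k})$. Let
$$m_t=(N+r)(X_{t-1}),\qquad \sigma_t^2(\theta)=1+\theta\,\mathbf 1\{m_t>1\},\qquad |\theta|\le\tfrac12,\quad\theta_0=0,\quad I=\{0\}.$$
The six conditions displayed in A3 hold, since $m_t$ is free of $\theta$ and $\sigma_t^2$ is affine in $\theta$ with bounded slope. Comparing mean absolute residuals in the two regimes gives an estimator satisfying A4.

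As $N$ is integer valued, a stationary solution is $X_t=Y_t+N(Y_{t-1})$, where $Y_t=r(Y_{t-1})+\ep_t$ and $r$ is bounded and $\frac12$-Lipschitz. The density of $Y_t$ modulo $1$ is bounded above and below. So $\P(N(Y_t)=x_k)\asymp2^{-k}$ and $\E\,m_t^{1/10}<\infty$. For $\ell\ge2$, coupling moves $Y_{t-1}$ by $O(2^{-\ell})$ and changes $N(Y_{t-1})$ with probability $O(\ell2^{-\ell})$. This gives A2 with $s=1/20$, taking $\overline m_t=m_t$ and $\overline\sigma_t=\sigma_t$ for $t\ge2$. The function $g_0$ is carried by the intervals $[-x_k-\tau_k,-x_k]$. There it is $O(1/\tau_k)$, while the density of $\mu$ is $O(\tau_k^2)$ for $s_0=1$. This gives A6.

With $\lambda=(1+\theta)^{-1/2}$, the quantity $h_\theta(0)$ is a smooth function of $\theta$ plus $\P(m_0\le1)\lambda\varphi(\lambda)$, where $\varphi(\lambda)=\E[f(\lambda m_0);m_0>1]$. Take $\lambda=1-4\tau_k/x_k$ with $k\ge2$. Then $f(\lambda m_0)\le f(m_0)$ always, and on $\{N(Y_{-1})=x_k\}$ the two sides are $0$ and $c\tau_k^2$. Thus
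$$\frac{\varphi(1)-\varphi(\lambda)}{1-\lambda}\ge c'\,2^{-k}\tau_kx_k=c'\,2^k\to\infty,$$
and $\theta\mapsto h_\theta(0)$ is not differentiable at $\theta_0$.

\section{Proofs of the results}
The letter $C$ denotes constants that do not depend on $n$, $v$ or $\theta$. We take $n$ so large that $b\le1$, and $b\le s_0$ when A6 is used. Suprema that are not measurable are handled in outer probability. For a stationary sequence we write
$$S_n[\xi_i]=\frac1{\sqrt n}\sum_{i=1}^n(\xi_i-\E\xi_i),\qquad \mathcal P_k\xi=\E(\xi\mid\F_k)-\E(\xi\mid\F_{k-1}).$$
Besides the ergodic theorem and basic facts on weak convergence, we use four classical results.
\begin{description}
\item[(B)] \emph{Burkholder's inequality} \citep[Theorem 2.10, with Minkowski's inequality]{HH}. For martingale differences $d_i$ and $p\ge2$, $\|\sum d_i\|_p^2\le C_p\sum\|d_i\|_p^2$.
\item[(F)] \emph{Freedman's inequality} \citep{Fr}. For martingale differences with $|d_j|\le c$,
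$$\P\Big(\Big|\sum_{j\le n}d_j\Big|\ge y,\ \sum_{j\le n}\E(d_j^2\mid\F_{j-1})\le\nu\Big)\le2\exp\Big(-\frac{y^2}{2(\nu+cy)}\Big).$$
\item[(H)] \emph{Hannan's central limit theorem} \citep{Hannan,Wu}. Let $\xi_i$ be a fixed square integrable real function of $(\ep_i,\ep_{i-1},\ldots)$ with $\sum_{\ell\ge0}\|\mathcal P_{i-\ell}\xi_i\|_2<\infty$. Then $S_n[\xi_i]$ is asymptotically centered normal, with variance the absolutely convergent sum $\sum_{i\in\Z}\cov(\xi_0,\xi_i)$.
\item[(E)] \emph{The bracketing central limit theorem for i.i.d.\ data} \citep[Theorem 19.28]{vdV}. Let $\mathcal U_n=\{u_{n,v}:v\in I\}$ be classes of measurable functions, with $I$ totally bounded for a semimetric $\rho$, and with envelopes bounded in $\L^{2+o}(P)$ for some $o>0$. Suppose that for every $r_n\downarrow0$,
$$\sup_{\rho(v,v')<r_n}\|u_{n,v}-u_{n,v'}\|_{\L^2(P)}\to0,\qquad\int_0^{r_n}\sqrt{\log N_{[\,]}(r,\mathcal U_n,\L^2(P))}\,dr\to0.$$
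If the covariance functions of $v\mapsto S_n[u_{n,v}(\ep_i)]$ converge pointwise, these processes converge in $\ell^\infty(I)$ to a tight centered Gaussian process with the limiting covariance.
\end{description}

\subsection{A decomposition and a moment bound}
Consider the martingale average
$$D_n(x,\theta)=\frac1n\sum_{j=1}^n\big[K_b(x-\ep_j(\theta))-K_b*p_{j,\theta}(x)\big].$$
Since $K$ is centered, $|K_b*p_{j,\theta}-p_{j,\theta}|\le b^2\|p_{j,\theta}''\|_\infty$. Therefore
\begin{equation}\label{dec}
\big|T_n(v,\theta)-H_n(v,\theta)-Q_n(v,\theta)\big|\le Cb^2\max_{j\le n}\big(\sigma_j(\theta)/\sigma_j\big)^3,
\end{equation}
where
$$H_n(v,\theta)=\frac1{n^2}\sum_{i,j=1}^n\frac{p_{j,\theta}(L_{v,i}(\theta))}{\sigma_i(\theta)},\qquad Q_n(v,\theta)=\frac1n\sum_{i=1}^n\frac{D_n(L_{v,i}(\theta),\theta)}{\sigma_i(\theta)}.$$

Let $\widehat K(t)=(2\pi)^{-1}\int K(u)e^{-\ii tu}du$. As $K,K'\in\L^2$, Plancherel's theorem gives $(1+|t|)\widehat K\in\L^2$. By Cauchy--Schwarz, $\int|\widehat K(t)|(1+|t|)^{\delta/2}dt<\infty$ for every $\delta<1$. Fourier inversion then gives
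\begin{equation}\label{four}
\sqrt n\,D_n(x,\theta_0)=\int\widehat K(bt)e^{\ii tx}B_n(t)\,dt,\qquad B_n(t)=S_n[e^{-\ii t\ep_i}],\qquad\|B_n(t)\|_2\le1.
\end{equation}
We also note that, for real $z,m,m'$ and $\sigma,\sigma'\ge\gamma$,
\begin{equation}\label{elem}
\Big|\frac1\sigma-\frac1{\sigma'}\Big|+\Big|\frac{z-m}\sigma-\frac{z-m'}{\sigma'}\Big|\le C(1+|z|+|m|)\big(|m-m'|+|\sigma^2-\sigma'^2|\big).
\end{equation}
The next lemma is the only place where the coupling bound of A2 is used.

\begin{lem}\label{mom}
Assume A2 and fix $p\ge2$. Let $\xi_i=\sigma_i^{-k}\psi(L_{v,i})$, where $k\in\{1,2\}$, $v\in I$, and $\psi:\R\to\mathbb C$ is bounded by $1$ and $\lambda$-Lipschitz with $\lambda\ge1$. Then, with $C$ independent of $\psi$ and $\lambda$,
$$\sum_{\ell\ge0}\|\mathcal P_{i-\ell}\xi_i\|_p\le C\lambda^{1/p},\qquad\|S_n[\xi_i]\|_p\le C\lambda^{1/p}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{mom}.}
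Define $\xi_{i\ell}$ from $m_{i\ell},\sigma_{i\ell}$ in the same way. By (\ref{elem}),
$$|\xi_i-\xi_{i\ell}|\le C\min(1,\lambda\Delta),\qquad\Delta=(1+|m_i|)\big(|m_i-m_{i\ell}|+|\sigma_i^2-\sigma_{i\ell}^2|\big).$$
So A2 and Cauchy--Schwarz give $\E|\xi_i-\xi_{i\ell}|^p\le C\,\E(\lambda\Delta)^{s/2}\le C\lambda a^{\ell/2}$. For $\ell\ge1$, the variable $\xi_{i\ell}$ is independent of $\F_{i-\ell}$, whence $\|\mathcal P_{i-\ell}\xi_i\|_p\le2\|\xi_i-\xi_{i\ell}\|_p$. Also $\mathcal P_i\xi_i=0$. This proves the first bound. For the second, write $\xi_i-\E\xi_i=\sum_{\ell\ge0}\mathcal P_{i-\ell}\xi_i$, apply (B) to $(\mathcal P_{i-\ell}\xi_i)_{1\le i\le n}$ for each $\ell$, and sum over $\ell$. $\square$

\subsection{Proof of Theorem \ref{unfeas}}
By the definition of $g_v$, we have $\E[\sigma_i^{-1}e^{\ii tL_{v,i}}]=\int e^{\ii tx}g_v(x)\,dx$. Put $A_n(t,v)=S_n[\sigma_i^{-1}e^{\ii tL_{v,i}}]$. Substituting (\ref{four}) in $Q_n$ gives
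$$\sqrt n\,Q_n(v,\theta_0)=\sqrt n\int D_n(x,\theta_0)g_v(x)\,dx+R_n(v),\qquad R_n(v)=\frac1{\sqrt n}\int\widehat K(bt)A_n(t,v)B_n(t)\,dt.$$
Let $\mathcal K_bg(y)=\int K(u)g(y+bu)\,du$. Since $p_{j,\theta_0}=f$, (\ref{dec}) becomes
\begin{equation}\label{hoeff}
\sqrt n\big[\check f_X(v)-f_X(v)\big]=S_n\big[\sigma_i^{-1}f(L_{v,i})\big]+S_n\big[\mathcal K_bg_v(\ep_i)\big]+R_n(v)+O(\sqrt n\,b^2).
\end{equation}
The last term tends to $0$ uniformly in $v$.

\subsubsection{The degenerate part}
Fix $v_0\in I$ and $p=4/\delta$. Every $A\in C^1(I)$ satisfies
$$\sup_I|A|^p\le|A(v_0)|^p+p\int_I|A|^{p-1}|A'|.$$
We have $\partial_vA_n(t,v)=\ii t\,S_n[\sigma_i^{-2}e^{\ii tL_{v,i}}]$. With $\lambda=1+|t|$, Lemma~\ref{mom} gives $\|A_n(t,v)\|_p\le C\lambda^{1/p}$ and $\|\partial_vA_n(t,v)\|_p\le C\lambda^{1+1/p}$. By H\"older's inequality, $\E\sup_v|A_n(t,v)|^p\le C\lambda^2$, so that $\|\sup_v|A_n(t,v)|\,\|_2\le C(1+|t|)^{\delta/2}$. Now Cauchy--Schwarz yields
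$$\E\sup_{v\in I}|R_n(v)|\le\frac C{\sqrt n}\int|\widehat K(bt)|(1+|t|)^{\delta/2}dt\le\frac C{\sqrt{nb^{2+\delta}}}\to0.$$

\subsubsection{The linear part}
For $0\le b\le s_0$ and $q\ge1$, Jensen's inequality and the definition of $\mu$ give
\begin{equation}\label{contr}
\|\mathcal K_bg\|_{\L^q(P)}\le\|g\|_{\L^q(\mu)}.
\end{equation}
If $g$ is continuous with compact support, then $\mathcal K_bg\to g$ in $\L^2(P)$ as $b\to0$. Such functions are dense in $\L^2(\mu)$, so by (\ref{contr}) the same holds for all $g\in\L^2(\mu)$. With $u_{n,v}=\mathcal K_bg_v-g_v$, we get $\E\,S_n[u_{n,v}(\ep_i)]^2\to0$. Together with (\ref{hoeff}), this proves the expansion for fixed $v$.

Under A7, we apply (E) to $u_{n,v}$ with the totally bounded semimetric $\rho(v,v')=\|g_v-g_{v'}\|_{\L^2(\mu)}$. Each hypothesis follows from (\ref{contr}). The envelopes $\mathcal K_bG+G$ are bounded in $\L^{2+o}(P)$. We have $\|u_{n,v}-u_{n,v'}\|_{\L^2(P)}\le2\rho(v,v')$. A bracket $[g_-,g_+]$ for $g_v$, of size $r$ in $\L^2(\mu)$, gives the bracket $[\mathcal K_bg_--g_+,\ \mathcal K_bg_+-g_-]$ for $u_{n,v}$, of size at most $2r$ in $\L^2(P)$. The limiting covariance is zero, so $\sup_v|S_n[u_{n,v}(\ep_i)]|=o_\P(1)$ and the expansion is uniform.

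It remains to bound the two leading terms. The sum $S_n[g_v(\ep_i)]$ has a constant finite variance. Under A7 it is asymptotically tight in $\ell^\infty(I)$, by (E) applied to $g_v$. For $\Gamma_n(v)=S_n[\sigma_i^{-1}f(L_{v,i})]$, apply Lemma~\ref{mom} to constant multiples of $f$ and $f'$. It shows that $\E[\Gamma_n(v_0)^2+\int_I(\Gamma_n')^2]\le C$. Since $|\Gamma_n(v)-\Gamma_n(v')|^2\le|v-v'|\int_I(\Gamma_n')^2$, the Arzel\`a--Ascoli theorem shows that $\Gamma_n$ is tight in $C(I)$. $\square$

\subsection{Proof of Theorem \ref{feas}}
Fix $M>0$, on which the constants may now depend, and put
$$U_n=\{\theta\in U:\|\theta-\theta_0\|\le M/\sqrt n\},\qquad\Omega_n=\Big\{\sum_{j=1}^nV_j^2\le2n\,\E V_0^2\Big\}.$$
The ergodic theorem gives $\P(\Omega_n)\to1$. By A4, and since $M$ is arbitrary, it suffices to work on $\Omega_n\cap\{\hat\theta\in U_n\}$. For $\theta,\theta'\in U$ and any real $z$,
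$$L_{z,j}(\theta')-L_{z,j}(\theta)=\frac{m_j(\theta)-m_j(\theta')+[\sigma_j(\theta)-\sigma_j(\theta')]L_{z,j}(\theta)}{\sigma_j(\theta')}.$$
The mean value theorem, and exchanging $\theta$ and $\theta'$, therefore give
\begin{equation}\label{lip}
\begin{split}
|\sigma_j(\theta)/\sigma_j(\theta')-1|&\le V_j\|\theta-\theta'\|,\\
|L_{z,j}(\theta)-L_{z,j}(\theta')|&\le V_j\|\theta-\theta'\|\big(1+\min\{|L_{z,j}(\theta)|,|L_{z,j}(\theta')|\}\big).
\end{split}
\end{equation}
On $\Omega_n$ we have $V_j\le C\sqrt n$ for $j\le n$, and so $\sigma_j(\theta)/\sigma_j\le C$ for $\theta\in U_n$. Hence $\|p_{j,\theta}\|_\infty\le C$ there, and the right side of (\ref{dec}) is $O(b^2)=o(n^{-1/2})$.

\subsubsection{The initial values}
Let
$$\Delta_i=\Big(1+|X_i|+\sup_{\theta\in U}|m_i(\theta)|\Big)\sup_{\theta\in U}\big(|m_i(\theta)-\overline m_i(\theta)|+|\sigma_i^2(\theta)-\overline\sigma_i^2(\theta)|\big).$$
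We have $\E|X_i|^s\le\E|m_i|^s+\E\sigma_i^s\,\E|\ep_i|^s<\infty$. So A2 gives $\E\Delta_i^{s/2}\le Ca^{i/2}$. Thus $\sum_i\Delta_i^{s/2}$, and hence $\sum_i\Delta_i^{1/2}$, is a.s.\ finite. By (\ref{elem}), the $(i,j)$ summands of $\hat f_X(v)$ and $T_n(v,\hat\theta)$ differ by at most
$$C\min\{b^{-1},\,b^{-2}(\Delta_i+\Delta_j)\}\le Cb^{-3/2}\big(\Delta_i^{1/2}+\Delta_j^{1/2}\big).$$
Consequently
\begin{equation}\label{init}
\sqrt n\,\sup_{v\in I}|\hat f_X(v)-T_n(v,\hat\theta)|=O_\P\big((nb^3)^{-1/2}\big)=o_\P(1).
\end{equation}

\subsubsection{The martingale part}
\begin{lem}\label{mart}
Let $\omega(x,x')=1+|x|+|x'|+\sqrt n\,|x-x'|$. Under the hypotheses of Theorem~\ref{feas},
$$\Lambda_n:=\sup_{|x|,|x'|\le n,\ \theta\in U_n}\frac{\sqrt n\,|D_n(x,\theta)-D_n(x',\theta_0)|}{\omega(x,x')}=o_\P(1).$$
\end{lem}

\paragraph{Proof of Lemma \ref{mart}.}
Let $E_j$ be the event that $|x-\ep_j(\theta)|\le b$ or $|x'-\ep_j(\theta')|\le b$. On $E_j$, one of the two residuals is at most $1+|x|+|x'|$ in absolute value. Outside $E_j$, both kernel values below vanish. So (\ref{lip}) with $z=X_j$ gives
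\begin{equation}\label{key}
\big|K_b(x-\ep_j(\theta))-K_b(x'-\ep_j(\theta'))\big|\le\frac C{b^2}\Big[|x-x'|+V_j\|\theta-\theta'\|(1+|x|+|x'|)\Big]\mathbf 1_{E_j}.
\end{equation}
Fix $x,x'$ and $\theta\in U_n$, take $\theta'=\theta_0$, and write $\omega=\omega(x,x')$. The bracket is at most $CV_j\omega/\sqrt n$, which is $\F_{j-1}$-measurable. On $\Omega_n$ we have $\P(E_j\mid\F_{j-1})\le Cb$. Thus $n[D_n(x,\theta)-D_n(x',\theta_0)]$ is a sum of martingale differences whose conditional variances add up to at most $C\omega^2b^{-3}$ on $\Omega_n$. These differences are bounded by $C/b$ everywhere. For $0<\eta\le1$, (F) gives
$$\P\Big(\sqrt n\,|D_n(x,\theta)-D_n(x',\theta_0)|\ge\eta\omega,\ \Omega_n\Big)\le2\exp\Big(-\frac{\eta^2n}{C(b^{-3}+\sqrt n\,b^{-1})}\Big)\le2e^{-\eta^2nb^3/C},$$
where we used $\omega\ge1$ and $\sqrt n\,b^2\to0$. Since $nb^3/\log n\to\infty$, this is smaller than any power of $1/n$.

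Take a union bound over an $n^{-3}$-net of $[-n,n]^2\times U_n$ with polynomially many points. On $\Omega_n$, inequality (\ref{key}) and its integral with respect to the law of $\ep_j$ show that $D_n$ is Lipschitz on $[-n,n]\times U$ with constant $Cnb^{-2}\le Cn^2$. Passing to the nearest point of the net therefore changes the numerator of $\Lambda_n$, and the denominator $\omega\ge1$, by $O(n^{-1/2})$. $\square$

\medskip
On $\Omega_n$, for large $n$ and all $i\le n$, $v\in I$, $\theta\in U_n$, the definition of $V_i$ and (\ref{lip}) give
$$|L_{v,i}(\theta)|\le V_i\le n,\qquad\omega(L_{v,i}(\theta),L_{v,i})\le CV_i^2,\qquad\sqrt n\,|\sigma_i(\theta)^{-1}-\sigma_i^{-1}|\le CV_i.$$
By (\ref{four}), $\E\sup_x|D_n(x,\theta_0)|\le C/(b\sqrt n)\to0$. Hence, on $\Omega_n$,
\begin{equation}\label{Q}
\sqrt n\sup_{v\in I,\,\theta\in U_n}|Q_n(v,\theta)-Q_n(v,\theta_0)|\le C\Big(\Lambda_n+\sup_x|D_n(x,\theta_0)|\Big)\frac1n\sum_{i=1}^nV_i^2=o_\P(1).
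\end{equation}

\subsubsection{The smooth part}
\begin{lem}\label{lln}
Under A1, A2, A3$'$ and A5, the gradient $\dot h_\theta(v)$ exists and is continuous on $I\times U$. Almost surely, $\dot H_n(v,\theta)\to\dot h_\theta(v)$ uniformly on $I\times U$.
\end{lem}

\paragraph{Proof of Lemma \ref{lln}.}
The pairs $\zeta_i=(m_i(\cdot),\sigma_i(\cdot))$ form a stationary ergodic sequence in the separable metric space $\{(m,\sigma)\in C^1(U)^2:\sigma\ge\gamma\}$. Let $\pi$ be their law and $\pi_n$ their empirical measure. Note that $V_i=V(\zeta_i)$ with $V$ continuous. The summand of $H_n$ is
$$\phi(v,\theta,\zeta_i,\zeta_j)=\alpha f(y),\qquad\alpha=\frac{\sigma_j(\theta)}{\sigma_j\,\sigma_i(\theta)},\qquad y=\frac{m_j(\theta)-m_j+\sigma_j(\theta)L_{v,i}(\theta)}{\sigma_j}.$$
Thus $H_n(v,\theta)=\int\phi\,d(\pi_n\otimes\pi_n)$ and $h_\theta(v)=\int\phi\,d(\pi\otimes\pi)$. The gradient $\dot\phi$ is jointly continuous in its four arguments. On $U$ we have $\sigma_j(\theta)/\sigma_j\le CV_j$ by (\ref{lip}), and
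$$\|\dot L_{v,i}(\theta)\|=\frac{\|\dot m_i(\theta)+L_{v,i}(\theta)\dot\sigma_i(\theta)\|}{\sigma_i(\theta)}\le CV_i^2.$$
So $\alpha\le CV_j$, $\|\dot\alpha\|\le CV_iV_j$ and $\|\dot y\|\le CV_i^2V_j$. By A5,
$$\|\dot\phi(v,\theta,\zeta,\zeta')\|\le\Phi(\zeta,\zeta'):=CV(\zeta)^2V(\zeta')^2.$$
The function $\Phi$ is $\pi\otimes\pi$-integrable, so the first assertion follows by dominated convergence.

Apply the ergodic theorem to $V^2$ and to a countable convergence determining class. Almost surely, $\pi_n\to\pi$ weakly and $\int V^2d\pi_n\to\int V^2d\pi$. Fix such an outcome and let $(v_n,\theta_n)\to(v,\theta)$ in $I\times U$. The measures $\delta_{(v_n,\theta_n)}\otimes\pi_n\otimes\pi_n$ converge weakly to $\delta_{(v,\theta)}\otimes\pi\otimes\pi$, and the integrals of $\Phi$ converge to its integral under the limit. The integral of a nonnegative continuous function is lower semicontinuous under weak convergence. Applying this to $\Phi\pm\partial\phi/\partial\theta^{(k)}$ for each coordinate $k$ gives $\dot H_n(v_n,\theta_n)\to\dot h_\theta(v)$. As $I\times U$ is compact and $\dot h$ is continuous, the convergence is uniform. $\square$

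\subsubsection{End of the proof}
By (\ref{init}), (\ref{dec}) and (\ref{Q}), uniformly in $v\in I$,
$$\hat f_X(v)-\check f_X(v)=H_n(v,\hat\theta)-H_n(v,\theta_0)+o_\P(n^{-1/2}).$$
By the mean value theorem, Lemma~\ref{lln} and A4, the right side equals $\dot h_{\theta_0}(v)^T(\hat\theta-\theta_0)+o_\P(n^{-1/2})$, again uniformly. $\square$

\subsection{Proof of Corollary \ref{clt}}
The bandwidth conditions of Theorem~\ref{feas} imply those of Theorem~\ref{unfeas}. The two theorems and A8$'$ give
$$\sqrt n\big[\hat f_X(v)-f_X(v)\big]=S_n[M_{i,v}]+o_\P(1),$$
uniformly in $v$ under A7. The terms $g_v(\ep_i)$ and $Z_iF(\ep_i)$ are square integrable and are annihilated by $\mathcal P_{i-\ell}$ for $\ell\ge1$. Lemma~\ref{mom} covers the remaining term of $M_{i,v}$. So (H) applies to every linear combination of $M_{i,v_1},\ldots,M_{i,v_k}$, and the Cram\'er--Wold device gives the finite dimensional limits with the stated covariance.

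Under A7, the first two terms of $S_n[M_{i,v}]$ are asymptotically tight in $\ell^\infty(I)$, as shown in the proof of Theorem~\ref{unfeas}. The third is the fixed continuous function $\dot h_{\theta_0}^T$ times a vector bounded in probability. The sum is therefore asymptotically tight, and the convergence holds in $\ell^\infty(I)$. $\square$

\end{document}
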